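\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pom}{\partial\Omega}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{example}[equation]{Example}
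\newtheorem{remark}[equation]{Remark}

\title{A geometric characterization of boundary Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^{n+1}$ be an open set with Ahlfors--David regular boundary of codimension $1$ and with interior and exterior corkscrews. Tapiola and Tolsa proved that $\pom$ supports a weak $1$-Poincar\'e inequality if there are Harnack chains on both sides, and they asked for a geometric characterization of boundary Poincar\'e inequalities. First, we give such a characterization in this class of sets, for every $1\le p<\infty$. For $p=1$, it says that neither $\overline\Omega$ nor $\R^{n+1}\setminus\Omega$ can be cut between two corkscrew points by a set of small $(n-1)$-dimensional content. Second, we show that if these two closed sets support a weak $(p+1)$-Poincar\'e inequality with respect to Lebesgue measure, then $\pom$ supports a weak $p$-Poincar\'e inequality. The exponent $p+1$ is sharp for $1\le p<n$.
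\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Boundary value problems with Sobolev data require a first order calculus on the boundary, and on a rough boundary this calculus depends on a Poincar\'e inequality. For instance, Mourgoglou and Tolsa \cite{MT} use such an inequality to solve the regularity problem for the Laplacian with bounds in terms of the tangential gradient. See \cite{Tol} for a recent survey.

In this paper, we determine when the inequality holds. Throughout, $\Omega\subset\R^{n+1}$, $n\ge1$, is an open set with $n$-dimensional Ahlfors--David regular (ADR) boundary that satisfies the $2$-sided corkscrew condition. These are also the standing assumptions of Tapiola and Tolsa \cite{TT}, who built on work of Hofmann, Mitrea and Taylor \cite{HMT} to prove the following result. The standard terminology is recalled in Section \ref{s:notation}.

\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.6]{TT}}]\label{t:TT}
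If $\Omega$ is a $2$-sided chord-arc domain, then $\pom$ supports a weak $1$-Poincar\'e inequality.
\end{theorem}

Harnack chains on one side are not enough, even if $\pom$ is connected, and the inequality may hold with Harnack chains on neither side \cite[Section 8]{TT}. This led Tapiola and Tolsa to ask for a geometric characterization of the weak $p$-Poincar\'e inequality on $\pom$ \cite[Problem 8.7]{TT}. We solve this problem for sets with $2$-sided corkscrews.

Our condition allows a Harnack chain to touch the boundary, as long as the places where it can do so are hard to block. We write $\delta(X)\coloneqq\dist(X,\pom)$ and
\[
\Omega^+\coloneqq\Omega,\qquad \Omega^-\coloneqq\R^{n+1}\setminus\overline\Omega,\qquad F^\pm\coloneqq\Omega^\pm\cup\pom .
\]
For $x\in\pom$, $0<r<4\diam(\pom)$ and $\Lambda\ge1$, an \emph{$(x,r,\Lambda)$-pair in $\Omega^\pm$} consists of two points $X,Y\in\Omega^\pm\cap B(x,r)$ with $\delta(X),\delta(Y)\ge r/\Lambda$.

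For each dyadic number $s\in2^{\Z}$, fix a maximal $s/2$-separated subset of $\pom$, and let $\Bc_s$ be the family of open balls of radius $s$ centered at its points. Put $\Bc\coloneqq\bigcup_s\Bc_s$ and let $r_B$ denote the radius of $B$. A \emph{weight} is a finitely supported function $w\colon\Bc\to[0,\infty)$. It is an \emph{$r$-weight} if $w(B)=0$ whenever $r_B>r$. For a path $\gamma$, we set
\[
w[\gamma]\coloneqq\sum_{B\in\Bc:\,B\cap\gamma\ne\emptyset}w(B),
\qquad
\|w\|_{p,r}\coloneqq\bigg(\sum_{B\in\Bc}w(B)^p\Big(\frac{r_B}{r}\Big)^{n-p}\bigg)^{1/p}.
\]

\begin{defin}\label{d:passage}
Let $1\le p<\infty$. The set $\Omega^\pm$ satisfies the \emph{$p$-passage condition} if for every $\Lambda\ge1$ there is $A\ge1$ with the following property. For every $(x,r,\Lambda)$-pair $X,Y$ in $\Omega^\pm$ and every $r$-weight $w$, there is a path $\gamma$ from $X$ to $Y$ in $F^\pm\cap B(x,Ar)$ such that
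\[
w[\gamma]\le A\|w\|_{p,r}.
\]
\end{defin}

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^{n+1}$ be an open set with $n$-ADR boundary that satisfies the $2$-sided corkscrew condition, and let $1\le p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\pom$ supports a weak $p$-Poincar\'e inequality.
\item[(b)] Both $\Omega^+$ and $\Omega^-$ satisfy the $p$-passage condition.
\end{enumerate}
If $p=1$, they are also equivalent to:
\begin{enumerate}
\item[(c)] For every $\Lambda\ge1$ there is $A\ge1$ such that, for both signs, every $(x,r,\Lambda)$-pair in $\Omega^\pm$ can be joined by a path in $F^\pm\cap B(x,Ar)$ that avoids any prescribed finite (possibly empty) family of balls $B_i$ centered on $\pom$ with
\[
\sum_i r_{B_i}^{\,n-1}\le A^{-1}r^{n-1}.
\]
\end{enumerate}
All the implications are quantitative.
\end{theorem}

A Harnack chain gives a single path that misses all small balls centered on $\pom$. Hence Theorem \ref{t:TT} is a special case of Theorem \ref{t:main} (see Remark \ref{r:harnack}). In the plane, (c) only asks that pairs can be joined in $F^\pm\cap B(x,Ar)$, which covers the pinched annuli of \cite[Section 8]{TT}. For chord-arc domains, only one side has to be checked:

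\begin{corollary}
The boundary of a chord-arc domain supports a weak $p$-Poincar\'e inequality if and only if the exterior of the domain satisfies the $p$-passage condition.
\end{corollary}

Our second result transfers Poincar\'e inequalities from the two sides to their common boundary and improves the exponent by one.

\begin{theorem}\label{t:solid}
Let $\Omega$ and $p$ be as in Theorem \ref{t:main}. If $\overline\Omega$ and $\R^{n+1}\setminus\Omega$, equipped with Lebesgue measure, support a weak $(p+1)$-Poincar\'e inequality, then $\pom$ supports a weak $p$-Poincar\'e inequality. For $1\le p<n$, the exponent $p+1$ cannot be replaced by a larger one, even if $\Omega$ is a chord-arc domain.
\end{theorem}

Both closed sides of a $2$-sided chord-arc domain support a weak $1$-Poincar\'e inequality. Theorem \ref{t:solid} shows that a weak $2$-Poincar\'e inequality on both sides already gives the conclusion of Theorem \ref{t:TT}.

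Let us compare these results with the literature. Azzam \cite{Azz} showed that Poincar\'e inequalities force ADR sets to be uniformly rectifiable. Hyde, Villa and Violo \cite{HVV} recently proved that bounded uniformly rectifiable sets are contained in ADR sets with a weak $1$-Poincar\'e inequality, after adding one ambient dimension. The other problem in \cite{TT}, on the local John condition, was solved for uniformly rectifiable boundaries by Capdevila Jov\'e \cite{Cap}. In general metric spaces, Poincar\'e inequalities have been characterized through modulus \cite{Kei}, curves that avoid obstacles \cite{EB} and separating sets \cite{CC}. Applied to $\pom$, these criteria concern curves inside $\pom$. In Theorem \ref{t:main}, the paths may leave the boundary, and one path per pair can be enough. Formally, Definition \ref{d:passage} is a lower bound for a combinatorial modulus (see e.g.\ \cite{BK}) in which balls of all sizes are used at once, as they are in capacities on hyperbolic fillings \cite{Lin}.

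The proof that (b) implies (a) uses neither layer potentials nor uniform rectifiability. An interior path and an exterior path between two boundary points form a loop, and this loop winds around every intermediate level set of a function on $\pom$. This is the classical argument for the unicoherence of Euclidean space. We make it quantitative by showing that each level set is large in some ball that meets the loop. The idea of deriving Poincar\'e inequalities from quantitative topology is due to Semmes \cite{Sem96} (see also \cite{BMW}), whose theorem concerns linearly locally contractible manifolds. For the converse with $p>1$, we push boundary curves into $\Omega^\pm$. Here we combine the theorem of Keith and Zhong \cite{KZ}, flat balls as in \cite[Section 4]{TT}, and an iteration in the spirit of Eriksson-Bique \cite{EB}.

Section \ref{s:notation} collects definitions and known results, and Section \ref{s:loops} contains the topological lemma. We prove the two directions of Theorem \ref{t:main} in Sections \ref{s:suff} and \ref{s:nec}. The positive part of Theorem \ref{t:solid} is proved in Section \ref{s:solid} and its sharpness in Section \ref{s:example}.

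\section{Notation, definitions and auxiliary results}\label{s:notation}

Our conventions are as follows.
\begin{itemize}
\item We write $\sigma\coloneqq\Hc^n|_{\pom}$ and $\Delta(x,r)\coloneqq B(x,r)\cap\pom$. Balls are open, and $\lambda B$ is the ball concentric with $B$ of radius $\lambda r_B$. Lebesgue measure is denoted by $|\cdot|$.
\item A path is a continuous map of a compact interval, possibly constant. We use the same symbol for its image, and $\ell(\gamma)$ for its length.
\item The constants in $\lesssim$ and $\approx$ may depend on $n$, $p$, the ADR and corkscrew constants, and the constants in the hypothesis of the statement being proved.
\end{itemize}

\subsection{ADR, corkscrews and chord-arc domains}
The boundary is \emph{$n$-ADR} if $\sigma(\Delta(x,r))\approx r^n$ for $x\in\pom$ and $0<r<\diam(\pom)$. The \emph{$2$-sided corkscrew condition} means that there is $c_0\in(0,1)$ such that, for the same $x$ and $r$, there are points $X^\pm(x,r)$ with
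\[
B(X^\pm(x,r),c_0r)\subset B(x,r)\cap\Omega^\pm .
\]
After changing the constants, we assume that both properties hold for $0<r<4\diam(\pom)$. Note that $\partial\Omega^-=\pom$, so our assumptions are symmetric in $\Omega^+$ and $\Omega^-$. They also imply that Lebesgue measure is doubling on $F^\pm$.

The set $\Omega^\pm$ satisfies the \emph{Harnack chain condition} if any $X,Y\in\Omega^\pm$ with $|X-Y|\le\Lambda\min\{\delta(X),\delta(Y)\}$ are joined by a chain of at most $N(\Lambda)$ consecutively intersecting balls $B\subset\Omega^\pm$ with $r_B\approx\dist(B,\pom)$. Under our standing assumptions, $\Omega$ is a \emph{chord-arc domain} if $\Omega^+$ satisfies this condition, and a \emph{$2$-sided chord-arc domain} if $\Omega^-$ does too.

\subsection{Balls and weights}
The choice of the centers and the ADR property give:
\begin{enumerate}
\item[(B1)] For $z\in\pom$, the ball $B(z,s/2)$ lies in some member of $\Bc_s$.
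\item[(B2)] For $\lambda\ge1$, the balls $\lambda B$, $B\in\Bc_s$, have overlap at most $C(n,\lambda)$.
\item[(B3)] A ball of radius $R\ge s$ meets at most $C(R/s)^n$ members of $\Bc_s$.
\end{enumerate}
By (B3), only boundedly many balls of $\Bc$ with $\eta r\le r_B\le r$ meet $B(x,Ar)$. Thus every $r$-weight satisfies
\begin{equation}\label{e:large}
\sum_{r_B\ge\eta r,\ B\cap B(x,Ar)\neq\emptyset}w(B)\le C(\eta,A)\,\|w\|_{p,r}.
\end{equation}

\begin{remark}\label{r:harnack}
A Harnack chain for an $(x,r,\Lambda)$-pair contains a path in $B(x,Ar)$ on which $\delta\ge r/A$, with $A=A(\Lambda)$. This path meets no ball of $\Bc$ of radius at most $r/A$. By \eqref{e:large}, the Harnack chain condition implies the $p$-passage condition for every $p$.
\end{remark}

\subsection{Weak Poincar\'e inequalities}
Let $\Sigma\subset\R^{n+1}$ be a closed set with the Euclidean metric and a doubling measure $\mu$. A Borel function $\rho\ge0$ is an \emph{upper gradient} of $f$ if $|f(x)-f(y)|\le\int_\gamma\rho$ for every rectifiable path $\gamma$ in $\Sigma$ with endpoints $x$ and $y$.

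\begin{defin}
The set $\Sigma$ supports a \emph{weak $p$-Poincar\'e inequality} if there are $C,\lambda\ge1$ such that
\[
\fint_{B\cap\Sigma}|f-\langle f\rangle_{B\cap\Sigma}|\,d\mu\le Cr_B\Big(\fint_{\lambda B\cap\Sigma}\rho^p\,d\mu\Big)^{1/p}
\]
for all balls $B$ centered on $\Sigma$, all locally integrable $f$ and all upper gradients $\rho$ of $f$. Here $\langle f\rangle_{B\cap\Sigma}$ is the mean of $f$ over $B\cap\Sigma$.
\end{defin}

We write
\[
\Lip f(x)\coloneqq\limsup_{\Sigma\ni y\to x}\frac{|f(y)-f(x)|}{|y-x|},\qquad M_Rg(x)\coloneqq\sup_{0<r<R}\fint_{B(x,r)\cap\Sigma}|g|\,d\mu .
\]
For a Lipschitz function $f$ on $\pom$, the function $\Lip f$ agrees $\sigma$-a.e.\ with the norm of the tangential gradient \cite[Lemma 2.2]{MT}. We use the following known results.

\begin{theorem}\label{t:known}
Let $\Sigma$ and $\mu$ be as above and let $1\le p<\infty$.
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 8.1.7]{HKST} and \cite[Theorem 2]{Kei})} Suppose that
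\begin{equation}\label{e:pointwise}
|f(x)-f(y)|\le C|x-y|\sum_{z\in\{x,y\}}\big(M_{C|x-y|}((\Lip f)^p)(z)\big)^{1/p}
\end{equation}
for all Lipschitz functions $f$ and all distinct $x,y\in\Sigma$. Then $\Sigma$ supports a weak $p$-Poincar\'e inequality.
\item[(ii)] \textup{(\cite[Theorem 8.3.2]{HKST})} If $\Sigma$ supports a weak $p$-Poincar\'e inequality, then it is quasiconvex: any $x,y\in\Sigma$ are joined in $\Sigma$ by a path of length at most $C|x-y|$.
\item[(iii)] \textup{(\cite{KZ})} If $p>1$ and $\Sigma$ supports a weak $p$-Poincar\'e inequality, then it supports a weak $q$-Poincar\'e inequality for some $1\le q<p$, quantitatively.
\end{enumerate}
\end{theorem}

The next lemma is standard. We regard $\mu$ as an outer measure in its statement.

\begin{lemma}\label{l:curves}
Suppose that $\Sigma$ supports a weak $q$-Poincar\'e inequality. Let $U=B(x,r)\cap\Sigma$ with $x\in\Sigma$, and let $G_1,G_2\subset U$ satisfy $\mu(G_i)\ge\theta\mu(U)$ for some $\theta>0$. Let $\rho\ge0$ be a bounded Borel function, and let $a>0$ satisfy $\int_\Sigma\rho^q\,d\mu\le a^q\mu(U)$. Then there is a path $\gamma$ in $\Sigma$ from $G_1$ to $G_2$ with
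\[
\ell(\gamma)\le C\theta^{-2}r\qquad\text{and}\qquad\int_\gamma\rho\le C\theta^{-2}ar.
\]
\end{lemma}

\begin{proof}
Let $u(z)$ be the infimum of $\int_\gamma(\rho+a)$ over the rectifiable paths in $\Sigma$ from $G_1$ to $z$. By quasiconvexity, $u$ is finite and Lipschitz, and $\rho+a$ is an upper gradient of $u$. Since $u\ge0$ and $u=0$ on $G_1$,
\[
\theta^2\inf_{G_2}u\le\theta\langle u\rangle_U\le\fint_U|u-\langle u\rangle_U|\,d\mu\lesssim ar .
\]
Thus some path from $G_1$ to $G_2$ has $\int_\gamma(\rho+a)\lesssim\theta^{-2}ar$, which gives both bounds.
\end{proof}

\section{Contracting loops outside sparse families of balls}\label{s:loops}

In this section, we show that a set that is small in dimension $n-1$ around every point of a loop, at every scale, cannot link the loop. The averaging is of Federer--Fleming type; see \cite[Section 7]{Gut} for related arguments with Hausdorff content. We have no bound on the length of the loop, so we combine the local choices with the Lov\'asz local lemma \cite{EL}. It states the following. Suppose that each of finitely many events has probability at most $1/(4N)$, $N\ge1$, and is mutually independent of all but at most $N$ of the others. Then, with positive probability, none of the events occurs.

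\begin{lemma}\label{l:loop}
There is $c_1=c_1(n)\in(0,1)$ with the following property. Let $\eps$ be a dyadic number, $\Sc$ a family of balls of radius $\eps$ in $\R^{n+1}$, and $\gamma$ a closed path with $\diam(\gamma)\ge\eps$. Suppose that
\begin{equation}\label{e:sparse}
\#\{D\in\Sc\colon D\cap B(Z,5s)\ne\emptyset\}\le c_1(s/\eps)^{n-1}
\end{equation}
for all $Z\in\gamma$ and all dyadic $s\in[\eps,\diam(\gamma)]$. Then $\gamma$ lies in $W\coloneqq\R^{n+1}\setminus\bigcup_{D\in\Sc}D$ and is contractible in $W$.
\end{lemma}

\begin{proof}
Since $c_1<1$, the case $s=\eps$ of \eqref{e:sparse} gives $B(Z,5\eps)\subset W$ for all $Z\in\gamma$. Divide $\gamma$ into consecutive arcs of diameter at most $\eps$, with endpoints $Z_i$ indexed cyclically. Put $s_j\coloneqq2^j\eps$, and let $J$ be the least integer with $s_J>\diam(\gamma)$. For $0\le j\le J$, let $E_j$ be a maximal $s_j$-separated subset of $\gamma$, and choose $a_{i,j}\in E_j$ with $|a_{i,j}-Z_i|<s_j$. The set $E_J$ is a single point.

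For each $j$ and each $a\in E_j$, choose a point $P(a,j)$ uniformly at random in $B(a,s_j)$, all choices being independent. Put $P_{i,j}\coloneqq P(a_{i,j},j)$, so that $|P_{i,j}-Z_i|<2s_j$. Let $\gamma_j$ be the closed polygon with consecutive vertices $P_{i,j}$. The $i$th arc of $\gamma$ and the $i$th edge of $\gamma_0$ both lie in $B(Z_i,3\eps)$, so $\gamma$ is linearly homotopic to $\gamma_0$ in $W$. The path $\gamma_J$ is constant. For $j<J$, the possibly degenerate solid triangles
\begin{equation}\label{e:triangles}
[P_{i,j},P_{i+1,j},P_{i,j+1}]\qquad\text{and}\qquad[P_{i+1,j},P_{i,j+1},P_{i+1,j+1}]
\end{equation}
form a piecewise affine homotopy from $\gamma_j$ to $\gamma_{j+1}$. It is therefore enough to show that, with positive probability, all these triangles lie in $W$.

Let $T=[V_1,V_2,V_3]$ be one of the triangles \eqref{e:triangles} and write $s=s_j$. Then $T\subset B(Z_i,5s)$. Fix a set of at most $C(s/\eps)^2$ barycentric triples $(\lambda_1,\lambda_2,\lambda_3)$ that is $\eps/s$-dense among all such triples in the $\ell^1$ norm. If $T$ meets a ball $D$ of radius $\eps$, then $\sum_k\lambda_kV_k\in6D$ for one of these triples. For a fixed triple, one of the independent points $P(a,j')$ appears in this sum with total coefficient at least $1/3$. Conditioning on the other points shows that the sum lies in $6D$ with probability at most $C(\eps/s)^{n+1}$. Hence $T$ meets $D$ with probability at most $C(\eps/s)^{n-1}$. By \eqref{e:sparse},
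\[
\mathbb P(T\not\subset W)\le C(n)c_1 .
\]

The event $T\not\subset W$ is determined by the set of at most three labels $(a,j')$ of the vertices of $T$. We list each such set of labels only once. A label $(a,j)$ occurs only together with labels $(a',j')$ such that $|j-j'|\le1$ and $|a-a'|\le4s_j$. By separation, there are at most $C(n)$ of these. Thus each listed event shares a label with at most $N(n)$ others and is mutually independent of the rest. For small $c_1$, the local lemma completes the proof.
\end{proof}

\section{The passage condition implies weak Poincar\'e inequalities}\label{s:suff}

In this section, we prove that (b) implies (a) in Theorem \ref{t:main}, and that (c) implies (a) when $p=1$. By Theorem \ref{t:known}(i), both follow from the next lemma.

\begin{lemma}\label{l:pointwise}
Suppose that (b) holds, or that $p=1$ and (c) holds. Then \eqref{e:pointwise} holds for all Lipschitz functions $f$ on $\pom$ and all distinct $x,y\in\pom$.
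\end{lemma}

\begin{proof}
We may assume that $f(x)<f(y)$. Extend $f$ to an $L$-Lipschitz function on $\R^{n+1}$; the notation $\Lip f$ still refers to the original function. Let $\Lambda\coloneqq2/c_0$, and let $A$ be given by (b) or (c) for both sides. Let $r_0$ be the dyadic number with $2|x-y|\le r_0<4|x-y|$, and put $r_k\coloneqq2^{-k}r_0$. Fix $m\ge2$ so large that the interval
\[
I\coloneqq\big(f(x)+3Lr_m,\ f(y)-3Lr_m\big)
\]
is nonempty. No implicit constant below depends on $m$, or on the number $\eps$ of Part 2.

\smallskip
\textbf{Part 1:} \emph{loops that wind around the level sets.}
For each sign, the points $X^\pm(x,r_1)$ and $X^\pm(y,r_1)$ form an $(x,r_0,\Lambda)$-pair. For $z\in\{x,y\}$ and $1\le k<m$, the points $X^\pm(z,r_k)$ and $X^\pm(z,r_{k+1})$ form a $(z,r_k,\Lambda)$-pair. We call these pairs \emph{links}, of \emph{type} $(x,r_0)$ and $(z,r_k)$ respectively. Join each link of type $(z,r_k)$ by a path in $F^\pm\cap B(z,Ar_k)$, and add the two \emph{end segments} $[X^-(z,r_m),X^+(z,r_m)]$, $z\in\{x,y\}$. We call any closed path $\gamma$ obtained in this way a \emph{test loop}. It satisfies $\gamma\subset B(x,Ar_0)$ and $\diam(\gamma)\ge c_0r_m$.

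For $t\in I$, let $S_t\coloneqq\{z\in\pom\colon f(z)=t\}$. We claim that a test loop that misses $S_t$ is not contractible in $\R^{n+1}\setminus S_t$. The function
\[
G\colon\R^{n+1}\to\mathbb C,\qquad G(Z)\coloneqq f(Z)-t\pm i\,\delta(Z)\quad\text{for }Z\in F^\pm,
\]
is continuous and vanishes exactly on $S_t$. The loop consists of the end segment at $x$, a path in $F^+$, the end segment at $y$, and a path in $F^-$. The function $G$ maps these four arcs into
\[
\{\operatorname{Re}<0\},\qquad\{\operatorname{Im}\ge0\}\setminus\{0\},\qquad\{\operatorname{Re}>0\},\qquad\{\operatorname{Im}\le0\}\setminus\{0\}.
\]
Match the arcs with the left, top, right and bottom sides of the square with vertices $\pm1\pm i$. The linear homotopy from $G\circ\gamma$ to the boundary of the square avoids $0$. So $G\circ\gamma$ has nonzero winding number about $0$, and the claim follows.

\smallskip
\textbf{Part 2:} \emph{constructing a weight.}
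Fix a dyadic number $\eps\le c_0r_m$. For $D\in\Bc_\eps$, let
\[
I_D\coloneqq\Big[\inf_{D\cap\pom}f,\ \sup_{D\cap\pom}f\Big].
\]
The family $\Sc_t\coloneqq\{D\in\Bc_\eps\colon t\in I_D\}$ covers $S_t$. We call $B\in\Bc$ \emph{$t$-heavy} if $B$ meets $B(x,Ar_0)$, $\eps\le r_B\le64Ar_0$, and
\begin{equation}\label{e:heavy}
\#\{D\in\Sc_t\colon D\subset B\}\ge c_1\Big(\frac{r_B}{32\eps}\Big)^{n-1}.
\end{equation}

For each $t\in I$, every test loop $\gamma$ meets a $t$-heavy ball. Indeed, by Part 1 and Lemma \ref{l:loop}, there are $Z\in\gamma$ and a dyadic $s\in[\eps,2Ar_0]$ such that more than $c_1(s/\eps)^{n-1}$ balls of $\Sc_t$ meet $B(Z,5s)$. Let $z'$ be the center of one of them. All these balls, and the point $Z$, lie in $B(z',13s)$. By (B1), this ball lies in a member of $\Bc_{32s}$, which is then $t$-heavy.

Only finitely many balls can be heavy. Order them once and for all by nonincreasing radius. Greedy selection in this order gives a pairwise disjoint family $\Vc_t$ of $t$-heavy balls such that every $t$-heavy ball lies in $3B$ for some $B\in\Vc_t$. The sets
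\[
T_B\coloneqq\{t\in I\colon B\in\Vc_t\}
\]
are finite unions of intervals and points. For each $B$, use (B1) to fix $\widehat B\in\Bc_{8r_B}$ containing $3B$. The map $B\mapsto\widehat B$ is at most $C$-to-one. Define the weights
\[
w_t(B')\coloneqq\#\{B\in\Vc_t\colon\widehat B=B'\},\qquad
w(B')\coloneqq\int_Iw_t(B')\,dt=\sum_{\widehat B=B'}|T_B| .
\]
For every test loop $\gamma$, we then have
\begin{equation}\label{e:lower}
w_t[\gamma]\ge1\quad\text{for all }t\in I,\qquad\text{and hence}\qquad w[\gamma]\ge|I| .
\end{equation}

\smallskip
\textbf{Part 3:} \emph{estimating the weight.}
For a weight $v$, a point $z\in\{x,y\}$ and a dyadic number $s$, let $v_{z,s}$ be the restriction of $v$ to the balls of radius at most $s$ that meet $B(z,As)$. These balls lie in $B(z,3As)$. Put $g_\eps\coloneqq\sum_{D\in\Bc_\eps}\eps^{-1}|I_D|\chi_D$. We claim that
\begin{equation}\label{e:energy}
\|w_{z,s}\|_{p,s}\lesssim s\Big(s^{-n}\int_{\Delta(z,3As)}g_\eps^p\,d\sigma\Big)^{1/p}.
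\end{equation}
In the following sums, $D$ ranges over $\Bc_\eps$. Integrating \eqref{e:heavy} over $t\in T_B$ gives
\[
|T_B|\lesssim(\eps/r_B)^{n-1}\sum_{D\subset B}|T_B\cap I_D| .
\]
By (B3), the sum has at most $C(r_B/\eps)^n$ terms. So H\"older's inequality gives
\[
|T_B|^p\,r_B^{n-p}\lesssim\eps^{n-p}\sum_{D\subset B}|T_B\cap I_D|^p .
\]
For fixed $D$, the sets $T_B$ with $B\supset D$ are pairwise disjoint, because each $\Vc_t$ is a disjoint family. Thus $\sum_{B\supset D}|T_B\cap I_D|^p\le|I_D|^p$, and
\[
s^{n-p}\|w_{z,s}\|_{p,s}^p\lesssim\sum_{B\subset B(z,3As)}|T_B|^pr_B^{n-p}
\lesssim\eps^{n-p}\sum_{D\subset B(z,3As)}|I_D|^p\lesssim\int_{\Delta(z,3As)}g_\eps^p\,d\sigma .
\]
The last step uses $\sigma(D)\gtrsim\eps^n$. This proves \eqref{e:energy}.

\smallskip
\textbf{Part 4:} \emph{choosing the loop.}
For a weight $v$, put
\[
\Phi(v)\coloneqq\sum_{z\in\{x,y\}}\ \sum_{\substack{s\text{ dyadic}\\ r_m\le s\le512Ar_0}}\|v_{z,s}\|_{p,s}.
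\]
We show that
\begin{equation}\label{e:IPhi}
|I|\lesssim\Phi(w).
\end{equation}
Let $v$ be $w$ or one of the $w_t$, and let $B$ be a ball with $v(B)>0$. Then $r_B\le512Ar_0$, and $B$ contains some $D\in\Bc_\eps$ with $I_D\cap I\ne\emptyset$. By the definition of $I$, the ball $B$ lies in neither $B(x,3r_m)$ nor $B(y,3r_m)$. So if $B$ meets an end segment, then $r_B>r_m$. If $B$ meets the path of a link of type $(z,r_k)$, then either $v(B)=v_{z,r_k}(B)$ or $r_B>r_k$.

In both of the cases with a lower bound on $r_B$, the ball $B$ meets $B(z,Ar_B)$ for some $z\in\{x,y\}$. For each $z$ and $s$ there are boundedly many such balls of radius $s$, and each has $v(B)\le\|v_{z,s}\|_{p,s}$. Hence every test loop satisfies
\begin{equation}\label{e:split}
v[\gamma]\le\sum_{\text{links}}v_{z,r_k}[\gamma_{\text{link}}]+C\Phi(v),
\end{equation}
where $(z,r_k)$ is the type of the link and $\gamma_{\text{link}}$ is its path.

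Suppose that (b) holds. We take $v=w$ and choose the paths so that $w_{z,r_k}[\gamma_{\text{link}}]\le A\|w_{z,r_k}\|_{p,r_k}$. There are at most two links of each type, so \eqref{e:lower} and \eqref{e:split} give \eqref{e:IPhi}.

Suppose instead that $p=1$ and (c) holds. Fix $t\in I$. We claim that $\Phi(w_t)\gtrsim1$, and we may assume that $\Phi(w_t)\le1/A$. Since $w_t$ takes integer values, the balls in the support of $(w_t)_{z,r_k}$ satisfy $\sum r_B^{n-1}\le r_k^{n-1}/A$. By (c), we can choose a test loop for which the sum over links in \eqref{e:split} vanishes for $v=w_t$. Now \eqref{e:lower} gives the claim. As $\Phi$ is linear in the weight when $p=1$, integration over $t\in I$ gives \eqref{e:IPhi}.

\smallskip
\textbf{Part 5:} \emph{passing to the limit.}
By (B2), we have $g_\eps\lesssim L$ and $\limsup_{\eps\to0}g_\eps\lesssim\Lip f$ on $\pom$. Insert \eqref{e:energy} into the finite sum in \eqref{e:IPhi} and let $\eps\to0$. The reverse Fatou lemma gives
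\[
f(y)-f(x)-6Lr_m\lesssim\sum_{z\in\{x,y\}}\ \sum_{\substack{s\text{ dyadic}\\ s\le512Ar_0}}s\Big(\fint_{\Delta(z,3As)}(\Lip f)^p\,d\sigma\Big)^{1/p}.
\]
We bound the averages by the maximal function, sum the geometric series and let $m\to\infty$. This proves \eqref{e:pointwise}.
\end{proof}

\section{Weak Poincar\'e inequalities imply the passage condition}\label{s:nec}

In this section, we complete the proof of Theorem \ref{t:main}. By symmetry, we only consider pairs in $\Omega=\Omega^+$. Implicit constants may now also depend on $\Lambda$. We may assume that the given weight is nonzero, since a path that works for some weight also works for the zero weight.

Let $X$ belong to an $(x,r,\Lambda)$-pair. Let $\Theta_X\subset\mathbb S^n$ be the set of directions from $X$ to the points of the exterior ball $B(X^-(x,r),c_0r)$. For $\nu\in\Theta_X$, let $\pi_X(\nu)$ be the first point of $\pom$ on the ray $X+[0,\infty)\nu$. The segment $[X,\pi_X(\nu)]$ lies in $\overline\Omega\cap B(x,r)$. Since $|X-X^-(x,r)|<2r$ and $\delta(X)\ge r/\Lambda$, we have
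\begin{equation}\label{e:rays}
\Hc^n(\Theta_X)\gtrsim1,\qquad
\Hc^n\big(\{\nu\in\mathbb S^n\colon X+[0,\infty)\nu\text{ meets }B(z,s)\}\big)\lesssim(s/r)^n
\end{equation}
for all $z\in\pom$ and $s>0$. We will also use the following fact about rectifiable paths:
\begin{equation}\label{e:cross}
\text{if $\gamma$ meets $B$ and starts outside $2B$, then }\int_\gamma\chi_{2B}\ge r_B .
\end{equation}

\subsection{The case $p=1$}

\begin{proof}[Proof that (a) implies (b) for $p=1$]
Let $X,Y$ be an $(x,r,\Lambda)$-pair and $w$ an $r$-weight. Let $h_X(\nu)$ be the sum of $w(B)$ over the balls $B$ such that $2B$ meets $X+[0,\infty)\nu$. By \eqref{e:rays},
\[
\int_{\Theta_X}h_X\,d\Hc^n\lesssim\sum_Bw(B)(r_B/r)^n\le\|w\|_{1,r}.
\]
So $h_X\lesssim\|w\|_{1,r}$ on a set $\Theta_X'\subset\Theta_X$ with $\Hc^n(\Theta_X')\gtrsim1$. The radial projection $z\mapsto(z-X)/|z-X|$ is $2\Lambda/r$-Lipschitz on $\pom$. Hence $G_X\coloneqq\pi_X(\Theta'_X)\subset\Delta(x,r)$ satisfies $\sigma(G_X)\gtrsim r^n$. Define $h_Y$ and $G_Y$ in the same way.

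The function $\rho\coloneqq\sum_Bw(B)r_B^{-1}\chi_{2B}$ satisfies $\int\rho\,d\sigma\lesssim r^{n-1}\|w\|_{1,r}$. Lemma \ref{l:curves} gives a path $\gamma'$ in $\pom$, from some $\pi_X(\nu)\in G_X$ to some $\pi_Y(\nu')\in G_Y$, with $\ell(\gamma')\lesssim r$ and $\int_{\gamma'}\rho\lesssim\|w\|_{1,r}$. Adding the two segments, we get a path $\gamma$ from $X$ to $Y$ in $\overline\Omega\cap B(x,Cr)$. A ball that meets $\gamma$ is either counted in $h_X(\nu)+h_Y(\nu')$, or \eqref{e:cross} applies to it and $\gamma'$. Thus
\[
w[\gamma]\le h_X(\nu)+h_Y(\nu')+\int_{\gamma'}\rho\lesssim\|w\|_{1,r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof that (b) implies (c) for $p=1$]
Let $A$ be as in (b), and suppose that $\sum_ir_{B_i}^{n-1}\le r^{n-1}/A'$ with $A'\coloneqq4^nA$. If $n=1$, the family is empty. If $n\ge2$, then $r_{B_i}\le r/4$, and by (B1) each $B_i$ lies in a ball of $\Bc$ of radius at most $4r_{B_i}$. Let $w$ be the indicator function of the family of these larger balls. The path given by (b) has $w[\gamma]\le4^{n-1}A/A'<1$, so it avoids every $B_i$. Thus (c) holds with the constant $A'$.
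\end{proof}

\subsection{Flat balls}
For $p>1$, we cannot simply follow the boundary. To see why, let $w(B)=r_B/(mr)$ on the balls that meet $B(x,Ar)$ and belong to $m$ consecutive generations below $r$. Then $\|w\|_{p,r}^p\approx m^{1-p}$, while $w[\gamma]\gtrsim1$ for every path in $\pom\cap B(x,Ar)$ of diameter comparable to $r$. So we have to move away from the boundary, and we do this where the boundary is flat.

We call $D\in\Bc_s$ \emph{flat} if there is a hyperplane $H$ such that
\[
\dist(z,H)\le c_0s/4\quad\text{for }z\in\pom\cap8D,\qquad\delta(Z)\le c_0s/4\quad\text{for }Z\in H\cap8D .
\]
Under our assumptions, $\pom$ is uniformly rectifiable \cite{DJ,Sem90}. The Bilateral Weak Geometric Lemma \cite[Chapter I.2, Theorem 2.4]{DS} therefore gives a Carleson packing condition for the non-flat balls:
\begin{equation}\label{e:bwgl}
\sum_{\substack{D\in\Bc\text{ not flat},\ r_D\le r\\ D\cap B(x,Ar)\ne\emptyset}}r_D^n\le C(A)\,r^n
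\end{equation}
for $x\in\pom$, $0<r<4\diam(\pom)$ and $A\ge1$. The following is a variant of the lemmas in \cite[Section 4]{TT}.

\begin{lemma}\label{l:flat}
Let $D=B(z,s)\in\Bc_s$ be flat, with $s<\diam(\pom)$. If $Z,Z'\in\Omega\cap3D$ and $\delta(Z),\delta(Z')\ge c_0s$, then $[Z,Z']\subset\Omega$ and $\delta\ge c_0s/2$ on $[Z,Z']$.
\end{lemma}

\begin{proof}
The points of $\pom$ and of $H$ that are nearest to a point of $3D$ lie in $8D$. Hence $|\delta-\dist(\cdot,H)|\le c_0s/4$ on $3D$. It follows that the part of $3D$ where $\dist(\cdot,H)>c_0s/4$ consists of two convex sets that miss $\pom$, and that it contains $Z$, $Z'$ and $X^-(z,s)$. The convex set containing $X^-(z,s)$ lies in $\Omega^-$, so $Z$ and $Z'$ both lie in the other one. Therefore $\dist(\cdot,H)\ge3c_0s/4$ on $[Z,Z']$, and the lemma follows.
\end{proof}

\subsection{The case $p>1$}

\begin{proof}[Proof that (a) implies (b) for $p>1$]
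By Theorem \ref{t:known}(iii), $\pom$ supports a weak $q$-Poincar\'e inequality for some $q<p$. Put $\beta\coloneqq1/q-1/p>0$. We may assume that $\Lambda\ge3/c_0$.

\smallskip
\textbf{Part 1:} \emph{reaching many small balls, and choosing $A$.}
Let $X$ belong to an $(x,r,\Lambda)$-pair and let $s\le r/(4\Lambda)$ be dyadic. Let $\Dc_X$ be the family of balls $D\in\Bc_s$ for which there is a point $X_D\in2D\cap B(x,r)$ with $\delta\ge s$ on $[X,X_D]$. For $\nu\in\Theta_X$, the first point of $[X,\pi_X(\nu)]$ at which $\delta=s$ is such a point for some $D$. So \eqref{e:rays} gives $\#\Dc_X\gtrsim(r/s)^n$. By (B2), the set $U_X\coloneqq\pom\cap\bigcup_{D\in\Dc_X}D$ satisfies
\begin{equation}\label{e:ample}
U_X\subset\Delta(x,2r),\qquad\sigma(U_X)\ge2\theta\,\sigma(\Delta(x,2r)),
\end{equation}
where $\theta>0$ does not depend on $s$.

Fix $A\ge3$ with two properties. First, the paths given by Lemma \ref{l:curves} for $U=\Delta(x,2r)$ and this $\theta$ lie in $B(x,(A-1)r)$. Second, every $(x,r,\Lambda)$-pair can be joined by some path in $\overline\Omega\cap B(x,Ar)$. The latter is possible by quasiconvexity of $\pom$, after joining both points to nearest boundary points by segments.

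For $m\ge1$, let $K_m$ be the least constant with the following property: for all $x$ and $r$, every $(x,r,\Lambda)$-pair and every weight $w$ supported on balls with $2^{-m}r\le r_B\le r$, some path $\gamma$ in $\overline\Omega\cap B(x,Ar)$ joins the pair and has $w[\gamma]\le K_m\|w\|_{p,r}$. By \eqref{e:large}, some finite constant has this property. A least one exists because, for each $w$, the quantity $w[\gamma]$ takes only finitely many values. Weights have finite support, so it suffices to bound $K_m$ independently of $m$.

Fix such a pair $X,Y$ and such a weight $w$, normalized so that $\|w\|_{p,r}=1$. Let $\kappa>0$ be a small number to be chosen. Implicit constants below may depend on $A$, but not on $\kappa$ or $m$.

\smallskip
\textbf{Part 2:} \emph{choosing a scale at which most balls are flat.}
Let $\Nc_s$ be the family of non-flat balls of $\Bc_s$ that meet $B(x,Ar)$. By \eqref{e:bwgl} and the pigeonhole principle, there is a dyadic $s$ with
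\[
\eta r\le s\le\frac{r}{4A\Lambda}\qquad\text{and}\qquad\#\Nc_s\le\kappa(r/s)^n .
\]
Here $\eta>0$ depends on $\kappa$, but not on $m$, the pair or the weight. The set $V\coloneqq\bigcup_{D\in\Nc_s}2D$ has $\sigma(V)\lesssim\kappa r^n$. If $\kappa$ is small, then by \eqref{e:ample} the sets $G_X\coloneqq U_X\setminus V$ and $G_Y\coloneqq U_Y\setminus V$ have measure at least $\theta\sigma(\Delta(x,2r))$.

\smallskip
\textbf{Part 3:} \emph{crossing one ball.}
Let $w'$ be the restriction of $w$ to the balls of radius at most $c_0s/2$. For $D\in\Bc_s$, let $w_D$ be the restriction of $w'$ to the balls that meet $3AD$, and put $\tau_D\coloneqq K_m\|w_D\|_{p,3s}$. Each ball occurs in boundedly many of the weights $w_D$, so
\begin{equation}\label{e:tau}
\sum_{D\in\Bc_s}\tau_D^p\,s^{n-p}\lesssim K_m^p\sum_Bw(B)^pr_B^{n-p}=K_m^p\,r^{n-p}.
\end{equation}
Let $D=B(z,s)\in\Bc_s$, and let $Z,Z'\in\Omega\cap3D$ satisfy $\delta(Z),\delta(Z')\ge c_0s$. These points form a $(z,3s,\Lambda)$-pair. Since $3s\le r$, the weight $w_D$ is supported on balls with $2^{-m}\cdot3s\le r_B\le3s$. By the definition of $K_m$, we can join $Z$ to $Z'$ by a path $\gamma_D$ in $\overline\Omega\cap3AD$ with
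\[
w'[\gamma_D]=w_D[\gamma_D]\le\tau_D .
\]
If $D$ is flat, we take $\gamma_D=[Z,Z']$ instead. Then $w'[\gamma_D]=0$ by Lemma \ref{l:flat}.

\smallskip
\textbf{Part 4:} \emph{constructing the path.}
Let $\rho\coloneqq\sum_{D\in\Nc_s}\tau_Ds^{-1}\chi_{2D}$. This function vanishes outside $V$. By H\"older's inequality, (B2) and \eqref{e:tau},
\[
\Big(r^{-n}\int\rho^q\,d\sigma\Big)^{1/q}\lesssim\kappa^\beta\Big(r^{-n}\int\rho^p\,d\sigma\Big)^{1/p}\lesssim\frac{\kappa^\beta K_m}{r}.
\]
Lemma \ref{l:curves}, with $a\approx\kappa^\beta(K_m+1)/r$, gives a path $\gamma'$ in $\pom\cap B(x,(A-1)r)$ from $G_X$ to $G_Y$ with $\int_{\gamma'}\rho\lesssim\kappa^\beta(K_m+1)$.

The balls of $\Bc_s$ that meet $\gamma'$ form an open cover of this connected set. So among them there are distinct balls $D_0,\dots,D_N$ with $D_0\in\Dc_X$, $D_N\in\Dc_Y$ and $D_i\cap D_{i+1}\ne\emptyset$ for $i<N$. Let $z_i$ be the center of $D_i$, and set
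\[
Z_0\coloneqq X_{D_0},\qquad Z_i\coloneqq X^+(z_i,s)\quad(1\le i\le N),\qquad Z_{N+1}\coloneqq Y_{D_N}.
\]
For $0\le i\le N$, the points $Z_i$ and $Z_{i+1}$ lie in $\Omega\cap3D_i$ at distance at least $c_0s$ from $\pom$. We join them by a path $\gamma_{D_i}$ as in Part 3. Adding $[X,Z_0]$ and $[Z_{N+1},Y]$, we obtain a path $\gamma$ from $X$ to $Y$. It lies in $\overline\Omega\cap B(x,Ar)$ because $(1+3A)s\le r$.

We have $\delta\ge s$ on the two added segments, so they do not contribute to $w'[\gamma]$. Every non-flat $D_i$ belongs to $\Nc_s$, and $\gamma'$ starts outside $V$. Hence, by \eqref{e:cross},
\[
w'[\gamma]\le\sum_{i\colon D_i\in\Nc_s}\tau_{D_i}\le\int_{\gamma'}\rho\lesssim\kappa^\beta(K_m+1).
\]
The weight $w-w'$ is supported on balls of radius at least $c_0\eta r/2$, so $(w-w')[\gamma]\le C_\kappa$ by \eqref{e:large}. Since the pair and the weight were arbitrary,
\[
K_m\le C_\kappa+C\kappa^\beta(K_m+1),
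\]
where $C$ is independent of $\kappa$, and neither constant depends on $m$. We fix $\kappa$ so small that $C\kappa^\beta\le1/2$. As $K_m$ is finite, we get $K_m\le2C_\kappa+1$. This completes the proof of Theorem \ref{t:main}.
\end{proof}

\section{From Poincar\'e inequalities on the two sides to the boundary}\label{s:solid}

The first assertion of Theorem \ref{t:solid} follows from Theorem \ref{t:main} and the next proposition, applied to each side.

\begin{proposition}\label{p:solid}
Let $1\le p<\infty$. If $\overline\Omega$, equipped with Lebesgue measure, supports a weak $(p+1)$-Poincar\'e inequality, then $\Omega$ satisfies the $p$-passage condition.
\end{proposition}

\begin{proof}
Put $q\coloneqq p+1$ and let $X,Y$ be an $(x,r,\Lambda)$-pair. Constants may depend on $\Lambda$. We first show that for every nonzero $r$-weight $v$ there is a path $\gamma$ from $X$ to $Y$ in $\overline\Omega\cap B(x,Cr)$ with
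\begin{equation}\label{e:solid}
v[\gamma]\lesssim b,\qquad\text{where }b\coloneqq\Big(\sum_Bv(B)^q(r_B/r)^{n-p}\Big)^{1/q}.
\end{equation}
Let $\rho\coloneqq\sum_Bv(B)r_B^{-1}\chi_{2B}$ and $Z\notin\pom$. If $Z\in2B$, then $r_B>\delta(Z)/2$, and there are boundedly many such $B$ of each dyadic radius. So H\"older's inequality and a geometric series give
\[
\rho(Z)^q\lesssim\sum_B\Big(\frac{v(B)}{r_B}\Big)^q\Big(\frac{r_B}{\delta(Z)}\Big)^{1/2}\chi_{2B}(Z).
\]
By (B1) and (B3), we have $|\{Z\in2B\colon\delta(Z)<t\}|\lesssim t\,r_B^n$ for $t>0$. Therefore $\int_{2B}\delta^{-1/2}\,dZ\lesssim r_B^{n+1/2}$. Since $n+1-q=n-p$, we obtain
\[
\int\rho^q\,dZ\lesssim\sum_Bv(B)^qr_B^{n+1-q}=(b/r)^q\,r^{n+1}.
\]
Apply Lemma \ref{l:curves} in $\Sigma=\overline\Omega$, with $U=B(x,2r)\cap\overline\Omega$, $G_1=B(X,r/(2\Lambda))$ and $G_2=B(Y,r/(2\Lambda))$. We get a path $\gamma'$ from $G_1$ to $G_2$ with $\ell(\gamma')\lesssim r$ and $\int_{\gamma'}\rho\lesssim b$. Extend it by segments in $G_1$ and $G_2$ to a path $\gamma$ from $X$ to $Y$.

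If $2B$ meets $G_1\cup G_2$, then $r_B\ge r/(4\Lambda)$. The support of $v$ contains boundedly many such balls, and each has $v(B)\lesssim b$. By \eqref{e:cross}, the other balls that meet $\gamma$ have total weight at most $\int_{\gamma'}\rho$. This proves \eqref{e:solid}.

Now let $w$ be a nonzero $r$-weight. By homogeneity, we may assume that $\|w\|_{p,r}=c$ for a small constant $c>0$ of our choice. Apply \eqref{e:solid} to $v\coloneqq\min\{w,1\}$. Since $v^q\le w^p$, we have $v[\gamma]\le Cc^{p/q}<1$ if $c$ is small enough. Thus $v=w$ on every ball that meets $\gamma$, and $w[\gamma]<1=c^{-1}\|w\|_{p,r}$.
\end{proof}

\section{An example and a question}\label{s:example}

The following example proves the last assertion of Theorem \ref{t:solid}. It also shows that, for $n\ge2$, the converse of Theorem \ref{t:TT} fails even among chord-arc domains.

We need two known results. First, uniform domains support a weak $1$-Poincar\'e inequality \cite[Theorem 4.4]{BS}. Hence so does the closure of a chord-arc domain, whose boundary has zero Lebesgue measure. Second, we use the gluing theorem of Heinonen and Koskela \cite[Theorem 6.15]{HK} in the following form. Suppose that two complete, unbounded, Ahlfors $Q$-regular spaces with a weak $q$-Poincar\'e inequality are glued isometrically along a closed, unbounded, Ahlfors $\alpha$-regular subset with $\alpha>Q-q$. Then the union, with the gluing metric, supports a weak $q$-Poincar\'e inequality.

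\begin{example}\label{ex:cantor}
Let $n\ge2$ and $0<\alpha<n$. Choose $\lambda\in(0,1/2)$ with $n\log2/\log(1/\lambda)=\alpha$. Let $E_0\subset[0,1]$ be the Cantor set obtained by keeping, at each step, the two end intervals of relative length $\lambda$. Put $E\coloneqq\bigcup_{j\ge0}\lambda^{-j}E_0$ and $K\coloneqq E^n$. Then $E$ is porous in $\R$, and $K$ is an unbounded Ahlfors $\alpha$-regular subset of $\R^n$. Define
\[
\Omega\coloneqq\{(z,t)\in\R^n\times\R\colon|t|<\dist(z,K)\}.
\]

We first check that $\Omega$ is a chord-arc domain. Its boundary is the union of the two Lipschitz graphs $t=\pm\dist(z,K)$. So $\pom$ is $n$-ADR, there are exterior corkscrews, and $\delta(z,t)\approx\dist(z,K)-|t|$ in $\Omega$. At a boundary point $(z,t)$ and a scale $r$, we find an interior corkscrew by moving vertically if $|t|\ge r/4$, and from the porosity of $K$ otherwise.

For the Harnack chains, take two points of $\Omega$ with $\delta\ge r$ at distance at most $\Lambda r$ from each other. If their heights $|t|$ are much larger than $\Lambda r$, then $\Omega$ agrees near them with a Lipschitz graph domain, and we use a chain in that domain. Otherwise, move both points vertically to $\R^n\times\{0\}$. Each of them then has a coordinate at distance $\gtrsim r$ from $E$. Keeping that coordinate fixed, move the others by at most $r$, so that they too are at distance $\gtrsim r$ from $E$. Finally, join the two resulting points by changing one coordinate at a time. Since $n\ge2$, we have $\delta\gtrsim r$ along the whole path. Its length is $\lesssim\Lambda r$, so it gives a Harnack chain.

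In particular, $\overline\Omega$ supports a weak $1$-Poincar\'e inequality. The set $F^-$ is the union of the two sets $\{\pm t\ge\dist(z,K)\}$. They are bi-Lipschitz equivalent to closed half-spaces and meet exactly in $K\times\{0\}$. A point $(z,t)\in F^-$ is within distance $\sqrt2|t|$ of $K\times\{0\}$, so the gluing metric is comparable to the Euclidean one. Thus $F^-$ supports a weak $q$-Poincar\'e inequality for every $q>n+1-\alpha$. By the part of Theorem \ref{t:solid} already proved, $\pom$ supports a weak $p$-Poincar\'e inequality whenever $p\ge1$ and $p>n-\alpha$. For $\alpha>n-1$ this includes $p=1$, although $\Omega^-$ is disconnected.

On the other hand, let $1\le p<n-\alpha$. The points $(0,1)$ and $(0,-1)$ form a $(0,2,4)$-pair in $\Omega^-$, and every path between them in $F^-$ meets $K\times\{0\}$. Given $A\ge1$ and a small dyadic $\eps$, let $w$ be the indicator function of the family of balls of $\Bc_\eps$ that meet $(K\times\{0\})\cap B(0,2A)$. Every path in $F^-\cap B(0,2A)$ that joins the pair has $w[\gamma]\ge1$, whereas
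\[
\|w\|_{p,2}^p\le C(A)\,\eps^{n-p-\alpha}\to0\qquad\text{as }\eps\to0 .
\]
So $\Omega^-$ fails the $p$-passage condition. By Theorem \ref{t:main}, $\pom$ does not support a weak $p$-Poincar\'e inequality.

Now let $1\le p<n$ and $q>p+1$, and choose $\alpha$ with $\max\{0,n+1-q\}<\alpha<n-p$. Then both $F^+$ and $F^-$ support a weak $q$-Poincar\'e inequality, but $\pom$ does not support a weak $p$-Poincar\'e inequality. This completes the proof of Theorem \ref{t:solid}.
\end{example}

Problem 8.7 of \cite{TT} is phrased without corkscrew assumptions, and we have not treated that generality. Theorem \ref{t:main} does not extend to it as stated. If $\Omega$ is the complement of two parallel hyperplanes, then $\Omega^-$ is empty and $\overline\Omega=\R^{n+1}$. The proof of Proposition \ref{p:solid} then gives (b), but $\pom$ is disconnected. In fact, every $n$-ADR set is the boundary of its complement, so without exterior corkscrews the problem concerns arbitrary ADR sets.

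\begin{problem}
Is there a condition on $\R^{n+1}\setminus\Sigma$ that replaces the $p$-passage condition for a general uniformly rectifiable set $\Sigma$ of codimension $1$?
\end{problem}

\end{document}
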